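\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{{\bf On a computation of D0-D6 Donaldson-Thomas invariants in all ranks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\wave}[1]{\langle #1\rangle}
\begin{document}
\maketitle

\begin{abstract}
Toda expressed the generating series of rank two D0-D6 invariants of a Calabi-Yau 3-fold in terms of the MacMahon function. We give such a formula in every rank $r$. We then prove an asymptotic formula for the invariant $\DT(r,n)$ as $n/r\to\infty$. It is uniform in $r$, it holds for both signs of the Euler characteristic, and its error is $O((r/n)^{2/3})$ times the amplitude of the main term.
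\end{abstract}

\section{Introduction}
In this article we compute the Donaldson-Thomas (DT) type invariants of D0-D6 bound states on a Calabi-Yau 3-fold, with no restriction on the rank. Kontsevich-Soibelman~\cite[\S6.5]{KS} observed that wall-crossing determines these invariants. Toda~\cite{Toda} solved the wall-crossing formula in rank two, and Stoppa~\cite{Sto} up to rank three. Nagao~\cite{Nag} identified the invariants of all ranks with sums of quiver invariants and deduced their BPS integrality.

We first extend Toda's formula to all ranks. Our main result then determines the size of the invariants, even when the rank grows.

\subsection{Invariants of rank one and two}
Let $X$ be a smooth complex projective 3-fold with $K_X\cong\mathcal O_X$ and $H^1(\mathcal O_X)=0$, and write $\chi$ for its topological Euler characteristic. Consider surjections $\mathcal O_X\otimes\mathbb C^r\to\mathcal F$ onto zero-dimensional sheaves of length $n$, such that each subspace $U\subset\mathbb C^r$ generates a subsheaf of length at least $(n/r)\dim U$. We denote by $\DT(r,n)\in\mathbb Q$ the Joyce-Song invariant which counts them up to $\mathrm{GL}(r,\mathbb C)$, see~\cite[Definition~3.9]{Toda}. Set
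$$M(q)=\prod_{k\ge1}(1-q^k)^{-k},\qquad N(q)=q\frac{d}{dq}\log M(q)=\sum_{m\ge1}N_mq^m,$$
so that $N_m=\sum_{d|m}d^2$. The rank one series is $M(-q)^\chi$ by~\cite{BF,LP,Li}. For series $f_i=\sum_m a^{(i)}_mq^m$ indexed by a finite set $I$, and $\Delta\subset\mathbb Z^I_{\ge0}$, we use Toda's notation
$$\Big\{\prod_if_i\Big\}_\Delta=\sum_{(m_i)\in\Delta}\prod_ia^{(i)}_{m_i}q^{m_i}.$$

\begin{thm}[{\cite[Theorem~1.2]{Toda}}]\label{thm:toda}
For $\Delta=\{-m_3\le m_1-m_2<m_3\}$,
$$\sum_n\DT(2,n)q^n=\frac14M(q)^{2\chi}-\frac\chi2\{M(q)^\chi\cdot M(q)^\chi\cdot N(q)\}_\Delta.$$
\end{thm}

\subsection{Invariants of arbitrary rank}
Call a vertex of a rooted tree \emph{black} or \emph{white} according as its distance from the root is even or odd. We consider rooted trees $\Gamma$ in which every white vertex has a child, and the black vertices $i$ carry integer weights $k_i\ge1$ with sum $r$. Their isomorphism classes form a finite set $\mathcal T_r$. Let $\Gamma_\bullet$ be the set of black vertices, let $c_i$ be the number of children of $i$, and put
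$$f_i=\begin{cases}k_i^{c_i-1}M(q)^{k_i\chi},& i\text{ is black},\\
\chi\,(q\frac{d}{dq})^{c_i-1}N(q),& i\text{ is white}.\end{cases}$$
Given integers $m_i\ge0$ at the vertices, with sum $n$, let $r_i$ and $n_i$ be the sums of the $k_j$ and of the $m_j$ over $i$ and its descendants. Define $\Delta_\Gamma$ by the conditions
$$rn_i<nr_i\quad(i\text{ black, not the root}),\qquad rn_i\ge nr_i\quad(i\text{ white}).$$

\begin{thm}\label{thm:closed}
For every $r\ge1$,
$$\sum_{n\ge0}(-1)^{rn}\DT(r,n)q^n=\frac1r\sum_{\Gamma\in\mathcal T_r}\frac{(-1)^{|\Gamma_\bullet|-1}}{|\Aut\Gamma|}\Big\{\prod_{i\in\Gamma}f_i\Big\}_{\Delta_\Gamma}.$$
\end{thm}

The set $\mathcal T_2$ consists of a single vertex and a path with three vertices. They give the two terms of Theorem~\ref{thm:toda}, with $m_1$ at the leaf, $m_2$ at the root and $m_3$ at the white vertex. In rank three there are six terms.

Tree expansions are an established tool in wall-crossing. Rooted trees solve the integral equation of Gaiotto-Moore-Neitzke~\cite{GMN,FS}, and Proposition~\ref{prop:eq} below is a formal counterpart of that equation. Reineke-Stoppa-Weist~\cite{RSW}, using~\cite{MPS}, wrote Euler characteristics of coprime quiver moduli as sums over weighted bipartite trees. Burcroff-Lee-Mou~\cite{BLM} gave another combinatorial rule for each coefficient of a rank two scattering diagram. In Theorem~\ref{thm:closed} the index set depends only on $r$, and $r,n$ need not be coprime.

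\subsection{Asymptotic property}
Define the BPS invariants by $\DT(r,n)=\sum_{d|(r,n)}d^{-2}\Omega(r/d,n/d)$. Suppose that $\chi\ne0$ and put $b=\chi\zeta(3)$. For real $\mu>0$, let $\tau$ be the solution of $\tau^3=2b/\mu$ with argument $0$ if $\chi>0$, and with argument $\pi/3$ if $\chi<0$. Using principal branches, set
$$V=\frac{3\mu}{\tau},\qquad A=\frac{e^{\chi\zeta'(-1)}\,\tau^{\chi/12}\,e^{3\mu\tau/2}}{\sqrt{2\pi V}}.$$
We write $\tr a=a$ if $\chi>0$, and $\tr a=a+\bar a$ if $\chi<0$.

\begin{thm}\label{thm:asym}
There are constants $\mu_0,C$ and a function $\lambda\colon[\mu_0,\infty)\to\mathbb C$, depending only on $\chi$ and satisfying $|\lambda(\mu)-1|\le C\mu^{-2/3}$, with the following properties.

\emph{(i)} For all $r\ge1$ and all $n$ with $\mu=n/r\ge\mu_0$,
$$\big|(-1)^{rn+r-1}\DT(r,n)-\tr W\big|\le C\mu^{-2/3}|W|,\qquad W=\frac{r^{r-2}}{r!}V^{r-1}(A\lambda)^r.$$
The same inequality holds with $\Omega(r,n)$ in place of $\DT(r,n)$.

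\emph{(ii)} If $\chi>0$, then $\lambda$ is real and $\log\lambda=-\kappa\tau^2+O(\tau^3)$, where
$$\kappa=\frac{\chi^2-36\chi+144}{1728\,b}+\frac{\chi}{2880}+\sqrt{\frac{\pi}{24\,b}}>0.$$
\end{thm}

Let $W_0$ be the elementary expression obtained from $W$ by setting $\lambda=1$. Since $r\mu^{-2/3}=(r^5/n^2)^{1/3}$, we have the following consequence.

\begin{cor}
Let $n/r\to\infty$.

\emph{(i)} If $\chi>0$, then $|\Omega(r,n)|\sim W_0$ if and only if $r=o(n^{2/5})$.

\emph{(ii)} If $\chi<0$ and $r=o(n^{2/5})$, then
$$(-1)^{rn+r-1}\frac{\Omega(r,n)}{|W_0|}=2\cos\Big(\frac{3\sqrt3}{4}n|\tau|+\frac{\pi(r\chi-6r+12)}{36}\Big)+o(1).$$
\end{cor}

For $r=\chi=1$, Theorem~\ref{thm:asym} is Wright's formula for plane partitions~\cite{Wri}. Rank one asymptotics for both signs of $\chi$ are discussed in~\cite[\S6.1.1]{DM} and~\cite{AKP}. We know of no earlier asymptotic formula for these invariants with $r\ge2$. For the related problem of growth along rays for Kronecker quivers, see~\cite{Mai,Oka}.

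By the symmetry $\Omega(r,n)=\Omega(n-r,n)$ of~\cite{Nag}, the theorem also covers $r/n\to1$ with $r<n$. It gives no asymptotic equivalence when $r/n$ stays away from $0$ and $1$. The function $\lambda$ is constructed by a limiting process, and we do not give it in closed form.

\subsection{Notation and convention}
We put $F=M(y)^\chi$, $L=\log F$ and
$$L_c=(y\partial_y)^cL=\chi\sum_mm^{c-1}N_my^m\qquad(c\ge1).$$
For a fixed real $\mu>0$, the \emph{excess} of $x^ry^n$ is $s=n-\mu r$. The operators $P_-$, $P_0$, $P_+$ retain the monomials with $s<0$, $s=0$, $s\ge0$ respectively. The derivations $D=x\partial_x$ and $\partial=y\partial_y-\mu x\partial_x$ multiply $x^ry^n$ by $r$ and by $s$.

For a power series $H=\sum H_rz^r$ we write $DH=\sum rH_rz^r$ and $|H|=\sum|H_r|z^r$. Inequalities between such series are coefficientwise. Positive constants $C,c'$ and implied constants depend only on $\chi$.

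\section{Wall-crossing for D0-D6 bound states}
This section recalls the geometric input. Let $\Eu(r,n)$ be the Euler characteristic version of $\DT(r,n)$. By~\cite[\S3.4 and Corollary~4.7]{Toda},
\begin{equation}\label{Eu}
\begin{gathered}
\DT(r,n)=(-1)^{rn+r-1}\Eu(r,n),\\
\Eu(r,0)=(-1)^{r-1}/r^2,\qquad \Eu(0,m)=\chi N_m/m^2.
\end{gathered}
\end{equation}
Give $\mathbb Q[[x,y]]$ the Poisson bracket defined by the Euler form,
$$\{x^ry^n,x^{r'}y^{n'}\}=(nr'-rn')x^{r+r'}y^{n+n'}.$$
Equivalently, $\{f,g\}=\partial f\,Dg-Df\,\partial g$. For $0\le\nu\le\infty$ we have the Poisson automorphism
$$\Theta_\nu=\exp\Big(\sum_{n/r=\nu}\Eu(r,n)\{x^ry^n,\,\cdot\,\}\Big).$$

\begin{thm}[\cite{Joy4,KS,Toda}]\label{thm:wcf}
We have $\Theta_\infty\Theta_0=\prod_{0\le\nu\le\infty}\Theta_\nu$, where $\nu$ increases from left to right.
\end{thm}

This is the product form of the wall-crossing formula in~\cite[Theorem~4.6]{Toda}. The Harder-Narasimhan filtrations for the two stability conditions $Z_\mp$ of~\cite{Toda} factor one element of the completed Hall algebra into exponentials in two ways. Joyce's Lie algebra homomorphism (\cite{Joy2}, see also~\cite[Theorem~3.16]{JS}) takes the two factorizations to the two sides.

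From (\ref{Eu}) we obtain
\begin{equation}\label{ends}
\Theta_0(x)=x,\quad\Theta_0(y)=\frac y{1+x},\qquad\Theta_\infty(x)=xF(y),\quad\Theta_\infty(y)=y.
\end{equation}

\section{Computation of $\DT(r,n)$}
Here we isolate one factor of Theorem~\ref{thm:wcf} by a functional equation. We deduce from it Theorem~\ref{thm:closed}, and an identity on which the uniformity in Theorem~\ref{thm:asym} rests.

\subsection{A functional equation}
Fix $\mu>0$. Let $\Theta_<$ and $\Theta_\ge$ be the ordered products of the $\Theta_\nu$ over $\nu<\mu$ and $\nu\ge\mu$. By Theorem~\ref{thm:wcf} we can set
$$\Phi=\Theta_<^{-1}\Theta_\infty=\Theta_\ge\Theta_0^{-1},\qquad\tx=\Phi(x),\quad\ty=\Phi(y).$$
Applying $\Phi\Theta_\infty^{-1}$ and $\Phi\Theta_0$ to $x$ and $y$, and using (\ref{ends}), we get
\begin{equation}\label{four}
\begin{aligned}
\tx/F(\ty)&=\Theta_<^{-1}(x),&\qquad \ty&=\Theta_<^{-1}(y),\\
\tx&=\Theta_\ge(x),&\ty/(1+\tx)&=\Theta_\ge(y).
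\end{aligned}
\end{equation}
Define series $u,v,w$ without constant term by
$$u=\log(1+\tx),\qquad\ty=ye^v,\qquad\tx=xF(y)e^w.$$

\begin{prop}\label{prop:eq}
We have
\begin{equation}\label{system}
u=\sum_{k\ge1}\frac{(-1)^{k-1}}k(xF)^ke^{kw},\qquad v=P_-u,\qquad w=P_+\sum_{c\ge1}\frac{L_cv^c}{c!},
\end{equation}
and $P_0u=\sum_{n=\mu r}r\Eu(r,n)x^ry^n$.
\end{prop}
\begin{proof}
The first equation is the definition of $u$. The automorphism $\Theta_<^{-1}$ changes $\log x$ and $\log y$ by series of negative excess, and $\Theta_\ge$ changes them by series of non-negative excess. So (\ref{four}) gives $P_+v=0$ and $P_-(v-u)=0$, that is, $v=P_-u$. In the same way $\log(\tx/x)=P_+L(ye^v)$. Subtracting $L=P_+L$ and expanding in $v$ gives the third equation.

Finally $-P_0u=P_0\log(\Theta_\ge(y)/y)=\log(\Theta_\mu(y)/y)$, because the factors with $\nu>\mu$ contribute only terms of positive excess. Monomials of excess zero Poisson commute, and $\{x^ry^n,y\}=-rx^ry^n\cdot y$. The last assertion follows.
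\end{proof}

\subsection{Generating series of $\DT(r,n)$}
\begin{proof}[Proof of Theorem~\ref{thm:closed}]
For $n=0$, only the tree with one vertex contributes, and it gives $1/r^2=\DT(r,0)$. Let $n>0$ and $\mu=n/r$. In (\ref{system}), the $x^j$-term of $u$ is determined by the terms of $w$ of lower degree in $x$. The $x^j$-term of $w$ is determined by the terms of $u$ of degree at most $j$. We may therefore solve (\ref{system}) by iteration.

Represent the term $(-1)^{k-1}k^{c-1}(xF)^kw^c/c!$ of $u$ by a black vertex of weight $k$ with $c$ white children. Represent the term $L_cv^c/c!$ by a white vertex with $c\ge1$ black children. By induction on the degree, $u$ is a sum over weighted trees with ordered children. On forgetting the order, the factors $1/c_i!$ combine to $1/|\Aut\Gamma|$. The remaining vertex factors are the $f_i$ with $q=y$, and the sign is $(-1)^{r-|\Gamma_\bullet|}$.

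The projections require $n_i-\mu r_i<0$ at the black vertices other than the root, and $n_i-\mu r_i\ge0$ at the white vertices. In the coefficient of $x^ry^n$ these are the conditions defining $\Delta_\Gamma$. That coefficient is $r\Eu(r,n)$, and (\ref{Eu}) completes the proof.
\end{proof}

\subsection{A cubic identity}
Put $\alpha=\tx/(1+\tx)$, $\beta=\tx/(1+\tx)^2$, $J=L_2(\ty)(Dv)^2$, and
$$K=\beta(1+Dw)^3+J\,Dv,\qquad K'=(\partial\alpha)(1+Dw)^2+J(1+\partial v).$$

\begin{lem}\label{lem:cubic}
We have $D^2v=(P_-K)(1+\partial v)-(P_-K')\,Dv$.
\end{lem}
\begin{proof}
Consider the vectors
$$\mathbf m=(\log\tx,\log\ty),\qquad\mathbf m_-=\mathbf m-(L(\ty),0),\qquad\mathbf m_+=\mathbf m-(0,u).$$
For $D'\in\{D,\partial\}$ write $\omega(\mathbf m)=\det(D\mathbf m,D'D\mathbf m)$. The chain rule gives
\begin{align*}
\omega(\mathbf m_-)&=\omega(\mathbf m)+L_2(\ty)(D\log\ty)^2D'\log\ty,\\
\omega(\mathbf m_+)&=\omega(\mathbf m)-\beta(D\log\tx)^2D'\log\tx.
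\end{align*}
Thus $\omega(\mathbf m_-)-\omega(\mathbf m_+)$ equals $K$ for $D'=D$, and $K'$ for $D'=\partial$. By (\ref{four}), $\omega(\mathbf m_-)$ has only terms with $s<0$, and $\omega(\mathbf m_+)$ only terms with $s\ge0$. With $\mathbf e_1=D\mathbf m_-$ and $\mathbf e_2=\partial\mathbf m_-$, we conclude that
$$\det(\mathbf e_1,D\mathbf e_1)=P_-K,\qquad\det(\mathbf e_1,D\mathbf e_2)=P_-K'.$$
Since $\Theta_<^{-1}$ is Poisson, $\det(\mathbf e_1,\mathbf e_2)=1$. Differentiating gives $\det(D\mathbf e_1,\mathbf e_2)=-P_-K'$. Hence $D\mathbf e_1=(P_-K)\mathbf e_2-(P_-K')\mathbf e_1$. The second component of this equation is the assertion.
\end{proof}

\section{Estimates for the MacMahon function}
This section gives the form of Wright's saddle point estimate that we need. From now on $\chi\neq0$ and $\mu$ is large. Set
$$t=|\tau|,\qquad\theta=\Ree\tau\in\{t,t/2\},\qquad\gamma=\frac\chi{12},\qquad h=\frac1{V\tau^2}=\frac{\tau^2}{6b}.$$
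Note that $t^2\asymp\mu^{-2/3}$ and $|V|\asymp t^{-4}$. The Mellin transform of $\log M(e^{-p})$ is $\Gamma(z)\zeta(z+1)\zeta(z-1)$. This gives the classical expansion~\cite{Wri}
\begin{equation}\label{mellin}
L(e^{-p})=\frac b{p^2}+\gamma\log p+\chi\zeta'(-1)-\frac{\chi p^2}{2880}+O(|p|^4)
\end{equation}
as $p\to0$ in any closed subsector of $\Ree p>0$. Differentiating, we get
\begin{equation}\label{Lc}
L_c(e^{-\tau})=(c+1)!\,b\tau^{-c-2}-(c-1)!\,\gamma\tau^{-c}+O(t^{2-c})\qquad(1\le c\le4).
\end{equation}
Define
$$\varphi(\sigma)=(\gamma+2)\sigma+\frac{\sigma^2}2,\qquad a_0=-h\Big(\frac{\gamma^2}2+\frac{3\gamma}2+\frac56\Big)-\frac{\chi\tau^2}{2880}.$$

\begin{lem}\label{lem:wright}
Let $k\ge1$, $m\in\mathbb Z$, $s=m-k\mu$ and $\sigma=\tau s$. Let $a$ be the coefficient of $y^m$ in $F^k$.

\emph{(i)} We have $|a|\le C^k|A|^k|V|^{(k-1)/2}e^{\theta s}$.

\emph{(ii)} If $k=1$, then
$$a=\tr\big(Ae^\sigma(1+a_0-h\varphi(\sigma))\big)+O\big(t^3|A|e^{\theta s}(1+|\sigma|)^3\big).$$

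\emph{(iii)} If $k=2$ and $\chi>0$, then $a=\sqrt{\pi V}A^2e^\sigma\big(1+O(t(1+|\sigma|))\big)$.
\end{lem}
\begin{proof}
Put $\Psi(p)=F(e^{-p})e^{\mu p}$, so that
$$a=\frac1{2\pi i}\int_{\theta-i\pi}^{\theta+i\pi}\Psi(p)^ke^{ps}\,dp.$$
Let $d(p)$ be the distance from $p$ to $\{\tau,\bar\tau\}$. We claim that on the contour
\begin{equation}\label{arc}
|\Psi(p)|\le C|A||V|^{1/2}\big(e^{-c'd(p)^2/t^4}+e^{-c'/t^2}\big).
\end{equation}
Write $p=\theta+i\rho$. The function $\Ree(b/p^2)=b(\theta^2-\rho^2)/(\theta^2+\rho^2)^2$ of $\rho$ attains its maximum exactly at $p=\tau,\bar\tau$, and non-degenerately. By homogeneity and (\ref{mellin}), the claim holds for $|\rho|\le7\theta$.

For $7\theta\le|\rho|\le\pi$, use $\log M(e^{-p})=\sum_jg(jp)/j$, where $g(p)=1/(2\cosh p-2)$. For any $\theta>0$ and real $\rho$, with $d_0=\cosh\theta-\cos\rho$, we have
$$|g(p)|=\frac1{2d_0}\le\frac1{\theta^2},\qquad-\Ree g(p)=\frac{d_0\cosh\theta-\sinh^2\theta}{2d_0^2}\le\frac{\coth^2\theta}8\le\frac1{8\theta^2}+\frac18.$$
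Now $\Ree(\chi/\tau^2)$ is $\chi/\theta^2$ if $\chi>0$, and $|\chi|/(8\theta^2)$ if $\chi<0$. Apply the second bound to $g(jp)$ when $\chi<0$ and $j\le1/\theta$, and the first bound otherwise. Then the terms $j\ge2$ contribute at most $(\zeta(3)-1)\Ree(\chi/\tau^2)+O(\log(1/t))$ to $\Ree L(e^{-p})$. The term $j=1$ contributes at most $\frac12\Ree(\chi/\tau^2)$, since $|g(p)|\le\pi^2/(4\rho^2)\le1/(16\theta^2)$. This proves (\ref{arc}). Integrating its $k$-th power gives (i).

For (ii), put $p=\tau(1+\eta)$. By (\ref{arc}) we may restrict to $|\eta|\le t^{5/6}$, together with the conjugate segment if $\chi<0$. There (\ref{mellin}) gives
$$\frac{\Psi(p)e^{ps}}{A\sqrt{2\pi V}e^\sigma}=e^{\eta^2/2h}\exp\Big((\gamma+\sigma)\eta-\frac{2\eta^3}{3h}-\frac{\gamma\eta^2}2+\frac{5\eta^4}{6h}-\frac{\chi\tau^2}{2880}+\epsilon\Big),$$
with $\epsilon=O(t^3(1+|\eta|/t)^5)$. The Gaussian $e^{\eta^2/2h}$ decays along the contour, as $|\arg V|\le\pi/3$. Its odd moments vanish, and its normalized moments of order $2,4,6$ are $-h$, $3h^2$, $-15h^3$.

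Expand the other exponential to second order in $t$, counting $\eta$ as of order $t$. Since $\sigma\eta$ is purely imaginary, the remainder is at most $t^3(1+|\sigma|)^3$ times a fixed polynomial in $|\eta|/t$. The Gaussian average of the expansion is
$$1-h\Big(\frac{(\gamma+\sigma)^2}2+2(\gamma+\sigma)+\frac{10}3-\frac\gamma2-\frac52\Big)-\frac{\chi\tau^2}{2880}=1+a_0-h\varphi(\sigma).$$
This proves (ii). The leading term of the same expansion for $\Psi^2$ gives (iii).
\end{proof}

\section{Asymptotic property}
In this section we prove Theorem~\ref{thm:asym}. After rescaling, (\ref{system}) is close to Cayley's equation for rooted trees. Used alone, this comparison loses a factor $1+O(t^2)$ at each vertex. Lemma~\ref{lem:cubic} gives a second approximate equation, which shows that these losses combine into a single power $\lambda^r$.

\subsection{Norms}
Let $1/2\le|\lambda|\le2$ and $\xi=(eAV\lambda)^{-1}$. If $\chi>0$, we take $\lambda$ and all series in $z$ to be real. For a formal sum $f=\sum_{r\ge0,\,n\in\mathbb Z}f_{r,n}x^ry^n$ with real coefficients, and $s=n-\mu r$, define the following series in $z$:
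\begin{align*}
\|f\|_1&=\sum_r|\xi|^rz^r\sum_n|f_{r,n}|e^{-\theta s/2},\\
\|f\|_\infty&=|V|\sum_r|\xi|^rz^r\sup_n|f_{r,n}|e^{-\theta s-\theta|s|/4}.
\end{align*}
For $f=P_+f$, and for a series $H$ in $z$, we set
$$\widehat f=\sum_r\xi^rz^r\sum_nf_{r,n}e^{-\tau s},\qquad\wave H=\sum_{r,n}\tr\big(V^{-1}\xi^{-r}H_re^{\tau s}\big)x^ry^n.$$
Both operations commute with $D$, and $f\mapsto\widehat f$ is multiplicative. Let $\Pi$ retain the monomials with $-2/t\le s<0$.

\begin{lem}\label{lem:rules}
\emph{(i)} We have $\|fg\|_1\le\|f\|_1\|g\|_1$. If $g=P_+g$, then $\|fg\|_\infty\le\|f\|_\infty\|g\|_1$. If $f=P_-f$, then $\|\Pi(fg)\|_\infty\le C\|f\|_\infty\|g\|_1$.

\emph{(ii)} We have $\|P_-f\|_1\le Ct^3\|f\|_\infty$ and $\|\partial P_-f\|_1\le Ct^2\|f\|_\infty$.

\emph{(iii)} If $g=P_+g$, then $|\widehat g|\le\|g\|_1$ and $\wave Hg=\wave{H\widehat g}$. Moreover $\|\wave H\|_\infty\le2|H|$ and $|H|\le C\|\Pi\wave H\|_\infty$.

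\emph{(iv)} We have $\|L_c\|_1\le C^{c+1}c!\,t^{-c-2}$ and
$$\|xF-\wave{z/(e\lambda)}\|_\infty\le Ct^2z,\qquad\|(xF)^k\|_\infty\le C^kt^{2k-2}z^k.$$
\end{lem}
\begin{proof}
(i) The weight $e^{-\theta s/2}$ is multiplicative, which gives the first inequality. For the other two, the triangle inequality assigns to a term of $g$ with excess $s'$ the weight $e^{-\theta s'+\theta|s'|/4}$. This is at most $e^{-\theta s'/2}$ for $s'\ge0$, and at most $Ce^{-\theta s'/2}$ for $s'\ge-2/t$. When $f=P_-f$, only the terms with $s'\ge-2/t$ contribute to $\Pi(fg)$.

(ii) On any coset of $\mathbb Z$ we have $\sum_{s<0}|s|^je^{-\theta|s|/4}\le Ct^{-j-1}$ for $j=0,1$. Now use $|V|^{-1}\asymp t^4$.

(iii) Only the last inequality for $\chi<0$ is not immediate. For $s$ in the range of $\Pi$, the normalized coefficient of $\wave H$ has modulus comparable to $|H_r\cos(s\Imm\tau+\phi_r)|$, for some phase $\phi_r$. Take $s\in[-1,0)$ and $s-\lfloor1/t\rfloor$. The two arguments differ by $\sqrt3/2+O(t)$, so one of the cosines is bounded away from zero.

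(iv) The first bound follows from $N_m\le\zeta(2)m^2$. The other two follow from Lemma~\ref{lem:wright}(ii) and (i).
\end{proof}

Fix $\ell\ge1$. We write $H=O_j(\varepsilon)$ if $|H_r|\le C\varepsilon(1+r)^{d_j}$ for $0\le r\le\ell$, where
$$(d_0,d_1,d_2,d_3)=(-3/2,\,-1/2,\,0,\,1/2).$$
Splitting convolution sums at $r/2$ shows that $O_i(1)O_j(1)=O_{i+j}(1)$ for $i+j\le3$. Also $D$ maps $O_0(1)$ to $O_1(1)$, and $O_1(1)$ to $O_3(1)$. If $H=O_0(1)$, then $H^k$ and $e^{kH}$ are $O_0(C^k)$. All the constants are independent of $\ell$.

\subsection{Two approximate equations}
By induction on the degree in (\ref{system}) and Lemma~\ref{lem:rules}, the coefficients of $\|u\|_\infty$ and $\|w\|_1$ are finite. So we can define
$$E=\lambda^{-1}z\,e^{\widehat w-1},\qquad G=D\widehat w.$$
Put $Q(G)=G(1+G)^2$.

\begin{prop}\label{prop:approx}
There is $t_0>0$, depending only on $\chi$, with the following property. Suppose that $t\le t_0$ and $|G_r|\le r^{-1/2}$ for $1\le r<\ell$. Then $E=O_0(1)$, $\|w\|_1=O_0(1)$, and
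\begin{gather}
\|u-\wave E\|_\infty=O_0(t^2),\qquad\widehat w=E+O_0(t^2),\label{first}\\
DG=Q(G)+O_3(t^2).\label{second}
\end{gather}
\end{prop}
\begin{proof}
We use Lemma~\ref{lem:rules} throughout.

\emph{Step 1: the estimate of $u$.} The coefficient $E_r$ involves only the $\widehat w_j$ with $j<r$. Hence $|E_r|\le B(1+r)^{-3/2}$ for $r\le\ell$, with an absolute constant $B$. We show by induction that the coefficient of $z^r$ in $\|u\|_\infty$ is at most $3B(1+r)^{-3/2}$.

Assume this in degrees less than $r$. In those degrees,
\begin{equation}\label{white}
\|v\|_1=O_0(t^3),\qquad\|L_cv^c/c!\|_1=O_0(C^ct^{2c-2}),\qquad\|w\|_1=O_0(1).
\end{equation}
We have $\tx-\wave E=(xF-\wave{z/(e\lambda)})e^w$ and $\tx^k=(xF)^ke^{kw}$. So, in degrees at most $r$,
\begin{equation}\label{black}
\|\tx-\wave E\|_\infty=O_0(t^2),\qquad\|\tx^k\|_\infty=O_0(C^kt^{2k-2}).
\end{equation}
Expanding in powers of $\tx$ gives
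\begin{equation}\label{uab}
\|f-\wave E\|_\infty=O_0(t^2)\qquad\text{for }f=u,\ \alpha,\ \beta.
\end{equation}
The coefficient in question is therefore at most $(2B+Ct^2)(1+r)^{-3/2}$. This closes the induction for small $t$, and (\ref{white})--(\ref{uab}) hold in all degrees up to $\ell$.

\emph{Step 2: the estimate of $\widehat w$.} Put $w_0=P_+(L_1P_-\wave E)$. By (\ref{white}) and (\ref{uab}),
\begin{equation}\label{w0}
\|w-w_0\|_1=O_0(t^2).
\end{equation}
The coefficient of $z^r$ in $\widehat w_0$ is
$$\xi^r\sum_m\chi N_m\sum_{-m\le s<0}\tr\big(V^{-1}\xi^{-r}E_re^{\tau s}\big)e^{-\tau(m+s)},$$
where $s\in\mathbb Z-\mu r$ takes exactly $m$ values. The unconjugated term of $\tr$ contributes $E_rL_2(e^{-\tau})/V=E_r(1+O(t^2))$. If $\chi<0$, the conjugated term gives a geometric sum over $s$, and its contribution has modulus
$$\frac{|E_r|}{|V|}\cdot\frac{|L_1(e^{-\tau})-L_1(e^{-\bar\tau})|}{|1-e^{\tau-\bar\tau}|}.$$
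By (\ref{Lc}) both values of $L_1$ are $\mu+O(1/t)$, so this is $O(t^2|E_r|)$. We have proved (\ref{first}).

\emph{Step 3: the cubic equation.} By Step 1,
$$\|Dv\|_\infty=O_1(1),\quad\|Dv\|_1=O_1(t^3),\quad\|\partial v\|_1=O_0(t^2),\quad\|1+Dw\|_1=O_1(1).$$
From $L_2(\ty)=\sum_cL_{c+2}v^c/c!$ we get $\|L_2(\ty)\|_1=O_0(t^{-4})$, and so $\|J\|_1=O_2(t^2)$. Together with (\ref{uab}) for $\beta$, this gives
$$\|\Pi(K-\wave{E(1+G)^3})\|_\infty=O_3(t^2),\qquad\|\Pi K\|_\infty=O_3(1).$$
As $1+Dw$ has non-negative excess, we may replace $\alpha$ by $P_-\alpha$ when computing $P_-K'$. Hence $\|P_-K'\|_1=O_2(t^2)$.

Now apply $\Pi$ to Lemma~\ref{lem:cubic}. The terms
$$\Pi((P_-K)\,\partial v)=\Pi((\Pi K)\,\partial v)\qquad\text{and}\qquad\Pi((P_-K')\,Dv)$$
are both $O_3(t^2)$ in the norm $\|\cdot\|_\infty$. So is $\Pi(D^2v-\wave{D^2E})$, by (\ref{first}). The last inequality of Lemma~\ref{lem:rules}(iii) yields
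$$D^2E=E(1+G)^3+O_3(t^2).$$
Finally, (\ref{first}) gives $E(1+G)=DE=G+O_1(t^2)$ and $D^2E=DG+O_3(t^2)$. This proves (\ref{second}).
\end{proof}

\subsection{Construction of $\lambda$}
Let $Z=\sum_{r\ge1}r^{r-1}e^{-r}z^r/r!$ be Cayley's series, so that $Z=ze^{Z-1}$ and $Z(1)=1$. Put
$$G^0=DZ=\frac Z{1-Z}=\sum_{r\ge1}g_rz^r,\qquad g_r=\frac{r^re^{-r}}{r!}.$$
Then $DG^0=Q(G^0)$. By Stirling's formula, $g_r\le(2\pi r)^{-1/2}$ and $g_r=(2\pi r)^{-1/2}(1+O(1/r))$. The linearization of this equation has the solution $DG^0$, which corresponds to rescaling $z$. Once that freedom is removed, the linearization has a bounded inverse.

\begin{lem}\label{lem:linear}
Suppose that $\delta_0=\delta_\ell=0$ and $D\delta-Q'(G^0)\delta=O_3(\varepsilon)$. Then $\delta=O_1(\varepsilon)$.
\end{lem}
\begin{proof}
Put $m=\max_{1\le r\le\ell}r^{1/2}|\delta_r|$, $S_r=\sum_{j<r}\delta_j$ and $\eta_r=\varepsilon r^{1/2}+m$. We have $\sum_{0<j<r}g_jg_{r-j}=1/2+O(r^{-1/2})$. So the coefficient of $z^r$ in $Q'(G^0)=1+4G^0+3(G^0)^2$ is $3/2+O(r^{-1/2})$ for $r\ge1$. The hypothesis becomes
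\begin{equation}\label{rec}
r\delta_r=\tfrac32S_r+O(\eta_r)\qquad(1\le r\le\ell).
\end{equation}
Therefore $S_\ell=O(\eta_\ell)$ and $S_{r+1}=(1+\frac3{2r})S_r+O(\eta_r/r)$. Since $\prod_{j<r}(1+\frac3{2j})\asymp r^{3/2}$, solving downwards from $\ell$ gives
$$|S_r|\le Cr^{3/2}\Big(\eta_\ell\ell^{-3/2}+\sum_{j\ge r}\eta_jj^{-5/2}\Big)\le C\eta_r.$$
By (\ref{rec}), $r^{1/2}|\delta_r|\le C(\varepsilon+mr^{-1/2})$. Fix $r_0$, independent of $\ell$, so that this is at most $C\varepsilon+m/2$ for $r\ge r_0$.

Let $r_1=\min(r_0,\ell)$. In each degree $r\ge2$, the equation expresses $(r-1)\delta_r$ through the earlier coefficients. Hence $\delta_r=(\delta_1/g_1)rg_r+O(\varepsilon)$ for $r\le r_1$. The sequence $r^{3/2}g_r$ is increasing, because $g_{r+1}/g_r=(1+1/r)^r/e$. So for $r\le r_1$,
$$r^{1/2}|\delta_r|\le r_1^{1/2}|\delta_{r_1}|+O(\varepsilon)\le m/2+O(\varepsilon),$$
where we use $\delta_\ell=0$ if $r_1=\ell$. Altogether $m\le m/2+O(\varepsilon)$.
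\end{proof}

The series $w$ does not depend on $\lambda$. Thus the coefficients of $G$ satisfy $G_r(\lambda)=\lambda^{-r}G_r(1)$.

\begin{prop}\label{prop:lambda}
For small $t$ there is $\lambda=1+O(t^2)$, real if $\chi>0$, such that $G_r(\lambda)=g_r(1+O(t^2))$ uniformly for $r\ge1$.
\end{prop}
\begin{proof}
For a constant $C_1\ge1$ chosen below, we construct numbers $\lambda_\ell$ such that
\begin{equation}\label{ind}
G_\ell(\lambda_\ell)=g_\ell,\qquad|G_r(\lambda_\ell)/g_r-1|\le C_1t^2\quad(1\le r\le\ell).
\end{equation}
The implied constants in this proof do not depend on $C_1$ or $\ell$, and $t$ is small in terms of $C_1$.

Proposition~\ref{prop:approx} with $\ell=1$ gives $G_1(1)=g_1(1+O(t^2))$. Thus any $\lambda$ with $G_1(\lambda)/g_1=1+O(C_1t^2)$ is itself $1+O(C_1t^2)$, and lies in the allowed range. We start with $\lambda_1=G_1(1)/g_1$.

Suppose that $\lambda_{\ell-1}$ has been found. It satisfies the hypothesis of Proposition~\ref{prop:approx} for $\ell$. By (\ref{second}), $(\ell-1)G_\ell$ is the coefficient of $z^\ell$ in $2G^2+G^3$, up to $O(t^2\ell^{1/2})$. This coefficient involves only $G_1,\dots,G_{\ell-1}$. Comparing with the same expression in the positive numbers $g_j$, we find
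$$\rho:=G_\ell(\lambda_{\ell-1})/g_\ell=1+O(C_1t^2).$$
Set $\lambda_\ell=\lambda_{\ell-1}\rho^{1/\ell}$, with the principal root. This multiplies $G_r$ by $\rho^{-r/\ell}$. For $\lambda=\lambda_\ell$, the series $\delta=G-G^0$ therefore satisfies $\delta_\ell=0$ and $\delta=O_1(C_1t^2)$.

Proposition~\ref{prop:approx} applies again and gives
$$D\delta-Q'(G^0)\delta=(2+3G^0)\delta^2+\delta^3+O_3(t^2)=O_3(C_1^2t^4+t^2).$$
If $C_1t\le1$, Lemma~\ref{lem:linear} shows that $|\delta_r|\le C_2t^2g_r$ for $r\le\ell$, with $C_2$ independent of $C_1$ and $\ell$. Choosing $C_1=\max(C_2,1)$ proves (\ref{ind}).

Any limit point of the sequence $\lambda_\ell$ has the required properties.
\end{proof}

We fix this $\lambda=\lambda(\mu)$. Proposition~\ref{prop:approx}, and the estimates in its proof, now hold in all degrees.

\subsection{Computation of $\lambda$ for $\chi>0$}
\begin{lem}\label{lem:kappa}
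If $\chi>0$, then $\log\lambda=-\kappa\tau^2+O(\tau^3)$ and $\kappa>0$.
\end{lem}
\begin{proof}
Here $\tau=\theta=t$. Series which are $O_0(1)$ in all degrees can be evaluated at $z=1$. By Proposition~\ref{prop:lambda} and (\ref{first}), both $\widehat w(1)$ and $E(1)$ are $1+O(t^2)$. Hence
\begin{equation}\label{loglambda}
\log\lambda=\widehat w(1)-1-\log E(1)=\widehat w(1)-E(1)+O(t^4).
\end{equation}
For a function $\psi$ of $\sigma=\tau s$ and $\sigma'=\tau(s+m)$, put
$$I_r(\psi)=V^{-1}\sum_m\chi N_me^{-\tau m}\sum_{\substack{-m\le s<0\\ s\in\mathbb Z-\mu r}}\psi(\sigma,\sigma').$$
Uniformly in $r$, we have $I_r(e^{|\sigma|/4})=O(1)$, and (\ref{Lc}) gives $I_r(1)=1-\gamma h+O(t^4)$. It also gives, up to $O(t)$,
$$I_r(\sigma)=-2,\qquad I_r(\sigma')=2,\qquad I_r(\sigma^2)=I_r(\sigma'^2)=20/3.$$

For a series $f$, write $f_r(\sigma)=\xi^re^{-\sigma}f_{r,n}$. To $f=P_+f$ we attach the signed measure on $[0,\infty)$ with a mass $f_r(\sigma)$ at $\sigma$ for each $r,n$. Products correspond to convolutions, and $\|f\|_1$ at $z=1$ bounds the integral of $e^{\sigma/2}$ against the total variation.

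By (\ref{w0}), the measure of $w$ has moments $1$, $2$, $20/3$ of order $0,1,2$, up to $O(t)$. So the measure of $e^w$ has mass $e^{\widehat w(1)}$, and its normalized first and second moments are $2$ and $32/3$, up to $O(t)$.

By (\ref{system}), (\ref{white}) and (\ref{black}),
$$\widehat w(1)=\sum_rI_r(V\tx_r)-\frac12\sum_rI_r(V(\tx^2)_r)+\frac12\widehat{P_+(L_2v^2)}(1)+O(t^4).$$
We compute the three terms up to $O(t^3)$.

In the first, insert $\tx=xFe^w$ and Lemma~\ref{lem:wright}(ii). The argument of $\varphi$ is $\sigma$ minus a variable distributed according to $e^w$. Its first two moments are $-4$ and $20/3+8+32/3=76/3$. So the first term is
$$E(1)-\gamma h+a_0+h\big(4(\gamma+2)-38/3\big).$$
By Lemma~\ref{lem:wright}(iii), the second term is $-\frac12\sqrt{\pi/V}$.

In the third we may replace $v$ by $P_-\wave E$. In two given cosets of $\mathbb Z$ there are $m^2/2+O(m)$ pairs $s_1,s_2<0$ with $m+s_1+s_2\ge0$. So this term is $L_4(e^{-\tau})/(4V^2)$, which is $5h$ to the required order.

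Adding up, (\ref{loglambda}) becomes
$$\log\lambda=a_0+h\Big(3\gamma+\frac13\Big)-\frac12\sqrt{\frac\pi V}+O(t^3)=-\kappa\tau^2+O(\tau^3).$$
Finally $\chi^2-36\chi+144\ge-12\chi$, so the first summand of $\kappa$ exceeds $-1/144$. The second is at least $1/144$ if $\chi\ge20$, and the third is at least $1/144$ if $\chi<20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $n=\mu r$. By Proposition~\ref{prop:eq}, $r\Eu(r,n)=u_{r,n}$. By (\ref{first}) and Proposition~\ref{prop:lambda}, $E_r=g_r/r+O(t^2r^{-3/2})$. The first estimate in (\ref{first}), taken at $s=0$, now gives
$$r\Eu(r,n)=\tr\big(V^{-1}\xi^{-r}g_r/r\big)+O\big(t^2|V|^{-1}|\xi|^{-r}r^{-3/2}\big).$$
Since $V^{-1}\xi^{-r}g_r/r^2=W$, this and (\ref{Eu}) prove (i) for $\DT(r,n)$.

The classes $(r/d,n/d)$ all have slope $\mu$, and $|\xi|\le e^{-c'/t^2}$. By M\"obius inversion,
$$|\Omega(r,n)-\DT(r,n)|\le\sum_{d|(r,n),\ d\ge2}\frac{|\DT(r/d,n/d)|}{d^2}\le Cr^{3/2}|\xi|^{r/2}|W|\le Ct^2|W|.$$
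This proves (i) for $\Omega(r,n)$. Part (ii) is Lemma~\ref{lem:kappa}.
\end{proof}

\end{document}
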